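\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\al{\alpha}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\sn{{\mathfrak S}_n}
\def\si{{\mathfrak S}_{\mathbb N}}
\def\gz{\operatorname{GZ}}
\def\A{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Spectral types and spectral multiplicity of induced representations
of the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vershik and Tsilevich proved that the representation of the infinite symmetric
group induced from a two-block Young subgroup has a simple spectrum with respect
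to the Gelfand--Tsetlin algebra and a Markov spectral measure. We consider Young
subgroups with any finite number $d$ of infinite blocks. We show that the
spectrum is simple if no three blocks have the same density. If the densities
are positive and distinct, the spectral type is given by an explicit Markov
chain composed of $\binom d2$ two-block walks, but for $d\ge3$ no spectral
measure is a Markov measure on Young tableaux. If the blocks are regularly
distributed and four of them have the same positive density, the spectrum is not
simple, although the representation is irreducible. This happens, for instance,
for the partition of $\N$ into residue classes modulo $d\ge4$.
\end{abstract}

\section{Introduction}

Consider a partition of $\N$ into $d$ infinite blocks, and the representation of
the infinite symmetric group $\si$ induced from the identity representation of
the corresponding Young subgroup. This representation is irreducible. Its
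restriction to the Gelfand--Tsetlin algebra, whose spectrum is the space $T$ of
infinite Young tableaux, is described by two invariants: a class of measures on
$T$, called the {\it spectral type}, and the {\it multiplicity}. The spectrum is
called {\it simple} if the multiplicity equals one. A representation with simple
spectrum is called {\it Markov} if it has a cyclic vector whose spectral measure
is the law of a Markov chain on Young diagrams.

The main theorem of Vershik and Tsilevich \cite{VT} says that for $d=2$ the
induced representation is Markov, and gives the transition probabilities. In
\cite{TV}, the same authors pose the spectral analysis of general induced
representations as a main problem of the theory. Besides the two-block case, they
solve it for partitions with one infinite block and finitely many finite ones,
and for partitions with infinitely many singletons and finitely many other
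blocks, all finite. We know of no earlier result on the spectral type or the
multiplicity for three or more infinite blocks. The argument of \cite{VT} does
not apply there, because it uses the absence of multiplicities in two-block
permutation representations of the finite groups $\sn$.

It turns out that the answer depends on coincidences among the densities of the
blocks. If no three densities are equal, the spectrum is simple for every $d$
(Theorem~\ref{th:simple}). If the densities are positive and distinct, we find
the spectral type explicitly (Theorem~\ref{th:type}). It is that of a Markov
chain with one coordinate for each pair of blocks, and each coordinate performs
the walk found in \cite{VT}. For $d\ge3$ the Young diagram does not determine the
state of this chain, and the representation is not Markov.

Our main result (Theorem~\ref{th:mult}) is that simplicity of the spectrum fails
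for regularly distributed blocks as soon as four of them have the same positive
density. Informally, a Young tableau then records the motion of a Hermitian
Brownian matrix up to diagonal unitary conjugation and complex conjugation. From
order four on, this matrix eventually stays away from the matrices that can be
made real. So the choice between it and its complex conjugate can be continued to
infinity, and the tableau does not see this choice.

For periodic partitions, and for almost all random partitions with independent
identically distributed labels, these results decide whether the spectrum is
simple in all cases but one. We do not settle the case in which the largest
number of equal densities is exactly three. Nor do we find the exact multiplicity
in Theorem~\ref{th:mult}.

\medskip
The plan of the paper is as follows. Section~\ref{sec:not} fixes the notation and
recalls the two-block theorem. In Sec.~\ref{sec:simple}, we give a sufficient
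condition for the spectrum to be simple, and in Sec.~\ref{sec:type} we find the
spectral type for distinct densities. Section~\ref{sec:tensor} shows which
operators of the tensor model can be approximated by the Gelfand--Tsetlin
algebra. This is used in Sec.~\ref{sec:mult} to prove the main result.

\section{Induced representations and their spectral measures}
\label{sec:not}

In this section, we collect the known facts used below (see \cite{TV,VO,VT}).
Letters $C,c$ in estimates denote positive constants that may depend on the
partition.

We encode the partition by a sequence $\xi=\xi_1\xi_2\ldots$ in the letters
$1,\ldots,d$, each occurring infinitely often. The induced representation
$\pi_\xi$ acts in the space $H=l^2(\si\xi)$, and we identify sequences with basis
vectors. It is irreducible by a theorem of Binder (see \cite[Theorem~1(b)]{TV}).
Let $m_a(n)$ be the number of letters $a$ among $\xi_1,\ldots,\xi_n$, and put
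$m(n)=(m_1(n),\ldots,m_d(n))$. The {\it density} of the $a$th block is
$p_a=\lim m_a(n)/n$, if the limit exists. The span $H_n$ of $\sn\xi$ has
dimension $n!/\prod m_a(n)!$, and $\bigcup H_n$ is dense in $H$.

An infinite tableau $t\in T$ is a path $\la(1),\la(2),\ldots$ in the Young graph.
We write $[t]_n$ for its initial segment, and $C_u$ for the cylinder of a finite
tableau $u$. The Gelfand--Tsetlin algebra $\gz_n\subset\C[\sn]$ is generated by
the Young--Jucys--Murphy elements $J_k=\sum_{j<k}(j,k)$, $k\le n$. Its minimal
projections $P_u$ are indexed by the tableaux with $n$ cells, so that $\gz_n$ is
the algebra of functions of $[t]_n$. Real functions act by real symmetric
matrices in the basis of sequences.

The formula $P(C_u)=P_u$ defines a projection-valued measure on $T$. The spectral
measure of $v\in H$ is $\mu_v(E)=\|P(E)v\|^2$. A measure on $T$ belongs to the
spectral type if it has the same null sets as $P$. The spectrum is simple if the
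von Neumann algebra $\A$ generated by $P$ has a cyclic vector or, equivalently,
a commutative commutant $\A'$. If $E$ is a tail event, then $P(E)$ commutes with
every $\sn$. Hence, by irreducibility, $P(E)$ equals $0$ or $1$.

Let $K_{\la,m}$ be the Kostka number. If $u$ has $n$ cells and shape $\la$, then
\be\label{shape}
\dim P_uH_n=K_{\la,m(n)},\qquad
\mu_\xi\{\la(n)=\la\}=\frac{K_{\la,m(n)}\dim\la}{\dim H_n}.
\ee
The first formula is Young's rule. The second (see \cite[Sec.~5]{TV}) holds
because a central projection has equal diagonal entries in a transitive
permutation representation.

Let $d=2$ and $m_1(n)\ge m_2(n)$ for all $n$, and write $\la(n)=(m_1+N,m_2-N)$,
where $m_a=m_a(n)$. The theorem of \cite{VT} states that under $\mu_\xi$ the
number $N=N(n)$ is a Markov chain, which either stays in place or makes the jump
\be\label{two}
\begin{aligned}
N\to N-1&\quad\text{with probability}\quad\frac{N}{m_1-m_2+2N+1}
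&&\text{if }\xi_{n+1}=1,\\
N\to N+1&\quad\text{with probability}\quad\frac{N+1}{m_1-m_2+2N+1}
&&\text{if }\xi_{n+1}=2.
\end{aligned}
\ee
By (\ref{shape}) and the formula $\dim(n-k,k)=\binom nk-\binom n{k-1}$,
\be\label{tail}
\mu_\xi\{N(n)\ge j\}=\prod_{i=0}^{j-1}\frac{m_2-i}{m_1+1+i}
\le\Bigl(\frac{m_2}{m_1}\Bigr)^je^{-j(j-1)/2n}.
\ee

\section{Induced representations with simple spectrum}
\label{sec:simple}

In this section, we show that the multiplicities $K_{\la,m}$ do no harm if a
random tableau keeps returning to diagrams of multiplicity one.

\begin{lemma}\label{l:return}
Let $R_n$ be a set of diagrams $\la$ with $K_{\la,m(n)}=1$, and assume that
$\limsup\mu_\xi\{\la(n)\in R_n\}>0$. For a tableau $u$ with shape in $R_n$, let
$h_u$ be a unit vector in $P_uH_n$. Then for every $s$ there is a family $U_s$ of
such tableaux, with at least $s$ cells and with disjoint cylinders, such that
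$H_s\subset\bigoplus_{u\in U_s}\C h_u$. The spectrum of $\pi_\xi$ is simple.
\end{lemma}

\begin{proof}
The event that $\la(n)\in R_n$ infinitely often is a tail event of positive
measure, so its projection is $1$. Let $U_s$ consist of the segments $[t]_n$,
where $n$ is the first moment $n\ge s$ with $\la(n)\in R_n$. Then
$\sum_{u\in U_s}P_u=1$ and $P_uH_s\subset\C h_u$, which gives the inclusion.

The space $\bigoplus_{u\in U_s}\C h_u$ is the cyclic subspace of $\A$ generated
by any vector $\sum c_uh_u$ with all $c_u\ne0$. So the projection $Q_s$ onto it
lies in $\A'$, and $Q_s\A'Q_s$ is commutative. Since $Q_s\to1$ strongly, $\A'$ is
commutative.
\end{proof}

\begin{theorem}\label{th:simple}
If the sequence $m(n)/n$ has a limit point no three of whose coordinates are
equal, then $\pi_\xi$ has a simple spectrum.
\end{theorem}

\begin{proof}
Passing to a subsequence of values of $n$ and renumbering the letters, we may
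assume that $m_1\ge\ldots\ge m_d$ and $m(n)/n\to p$. Divide the letters into
groups according to the value of $p_a$. Each group is a single letter or a pair
$\{a,a+1\}$. Let $R_n$ consist of all $\la$ obtained from $m(n)$ by replacing,
for each such pair, $(m_a,m_{a+1})$ with $(m_a+j_a,m_{a+1}-j_a)$, where
$0\le j_a\le\min(n^{2/3},m_{a+1})$. For large $n$ these are Young diagrams. In a
semistandard tableau of shape $\la$ and weight $m(n)$, the letters of each group
must fill the rows of that group, and they can do so in exactly one way. Thus
$K_{\la,m(n)}=1$. By (\ref{shape}) and the hook formula,
$$
\mu_\xi\{\la(n)=\la\}=\prod_a\frac{m_a!}{\la_a!}
\prod_{a<b}\frac{\la_a-\la_b+b-a}{\la_a+b-a}.
$$
The factors involving only the letters of a pair $\{a,a+1\}$ give the two-block
probability that $N=j_a$. By (\ref{tail}), their sum over $j_a$ tends to $1$. The
product of the remaining factors tends to $\prod_{p_a>p_b}(1-p_b/p_a)>0$,
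uniformly on $R_n$. It remains to apply Lemma~\ref{l:return}.
\end{proof}

\section{The spectral type in the case of distinct densities}
\label{sec:type}

In this section, we assume that the densities exist and $p_1>\ldots>p_d>0$. The
preceding proof shows that Lemma~\ref{l:return} applies with $R_n=\{m(n)\}$ for
large $n$.

Consider arrays $N=(N_{ab})_{a<b}$ of nonnegative integers, and put
$|N|=\sum N_{ab}$. We define a Markov chain on arrays which also builds a
tableau. Let the state at time $n$ be $N$, and let $\xi_{n+1}=a$. The chain puts
the cell $n+1$ into the row $c$ with probability $q_c$ and passes to the state
$N^c$, where
\be\label{chain}
\begin{aligned}
q_c&=\frac{N_{ac}}{m_a(n)-m_c(n)+2N_{ac}+1},&N^c&=N-1_{ac}&&\text{for }c>a,\\
q_c&=\frac{N_{ca}+1}{m_c(n)-m_a(n)+2N_{ca}+1},&N^c&=N+1_{ca}&&\text{for }c<a,\\
q_a&=1-\sum_{c\ne a}q_c,&N^a&=N.
\end{aligned}
\ee
Here $1_{ab}$ is the array with a single entry $1$ in the place $(a,b)$. The
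chain is killed as soon as $|N(n)|>\sqrt n$. We start it at a time $s\ge s_0$
from $N=0$ and from a tableau $u$ of shape $m(s)$; such tableaux will be called
{\it basic}. With $e_1,\ldots,e_d$ the standard basis, the diagram at time $n$ is
\be\label{la}
\la(n)=m(n)+\sum_{a<b}N_{ab}(n)(e_a-e_b).
\ee
We take $s_0$ so large that the following holds for $n\ge s_0$ and
$|N|\le2\sqrt n$. The ratios $m_{a+1}(n)/m_a(n)$ are bounded by a constant less
than $1$; the $q_c$ are probabilities; and there is a semistandard tableau of
weight $m(n)$ with $N_{ab}$ letters $b$ in the row $a$ for all $a<b$. Its shape
is (\ref{la}).

Denote by $\nu_u$ the law of the resulting infinite tableau, restricted to the
event that the chain is never killed. For $d=2$, formulas (\ref{chain}) are
precisely (\ref{two}), and killing is not needed.

\begin{theorem}\label{th:type}
Let $p_1>\ldots>p_d>0$.

{\rm(1)} For every basic tableau $u$ with $s$ cells, the total variation of
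$\mu_{h_u}-\nu_u$ is at most $C/\sqrt s$.

{\rm(2)} The spectral type of $\pi_\xi$ is the class of the measure
$\nu=\sum_uc_u\nu_u$, where $u$ runs over the basic tableaux and $c_u$ are
arbitrary positive summable weights.

{\rm(3)} If $d\ge3$, no nonzero vector of $H$ has a Markov spectral measure. Thus
$\pi_\xi$ has a simple spectrum but is not Markov.
\end{theorem}

\begin{proof}
We begin with the properties of the chain.

\begin{lemma}\label{l:chain}
{\rm(a)} Uniformly in $n\ge s\ge s_0$, the probability that the chain is not
killed before time $n$ and $|N(n)|\ge j$ is at most $Ce^{-cj}$.

{\rm(b)} For any arrays $N,N'$, the probability of passing from $N$ at time $n$
to $N'$ at time $2n$ is at least $c(N,N')>0$ for all large $n$.

{\rm(c)} Almost surely, the chain is killed or visits $0$ infinitely often.
\end{lemma}

\begin{proof}
(a) Take the subsequence of $\xi$ formed by two letters $a<b$, and rearrange the
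part coming from the first $s$ places so that the letters $a$ come first. Until
killing, $N_{ab}$ moves as the chain (\ref{two}) for this sequence, conditioned
to be at $0$ at the end of that part. By (\ref{tail}), the condition has
probability at least $c$, and the unconditioned chain has uniformly exponential
tails.

(b) Join $N$ to $N'$ by a fixed sequence of $j$ unit jumps, and cut $(n,2n]$ into
$j$ equal intervals. In the $i$th interval there are at least $cn$ moments at
which the $i$th jump has probability at least $c/n$. At any moment, the
probability of staying in place is at least $1-C/n$. Now sum over the choices of
one moment in each interval.

(c) By (a) and Fatou's lemma, almost every surviving trajectory visits some array
infinitely often. Apply (b) with $N'=0$ and L\'evy's zero--one law.
\end{proof}

By the Schur--Weyl duality, for a tableau $u'$ of shape $\la$ with $n$ cells and
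at most $d$ rows, $P_{u'}(\C^d)^{\otimes n}$ is the irreducible $U(d)$-module
$W_\la$, and $P_{u'}H_n$ is its subspace of weight $m(n)$. Let $a=\xi_{n+1}$. For
$w\in W_\la$, denote by $L_cw$ the projection of $w\otimes e_a$ to
$W_{\la+e_c}$. Then $\sum L_c^*L_c=1$. If $u'$ is obtained from $u$ by adding
cells to the rows $c_{s+1},\ldots,c_n$, then
$$
\mu_{h_u}(C_{u'})=\|L_{c_n}\cdots L_{c_{s+1}}h_u\|^2.
$$
This is the sequential Schur transform of \cite{BCH}, regarded as a quantum
trajectory in the sense of \cite{MK}.

Let $|N\rangle\in W_\la$ be the unit vector of the Gelfand--Tsetlin basis
corresponding to the semistandard tableau described after (\ref{la}). The use of
the $N_{ab}$ as occupation numbers is borrowed from Kahn and Gu\c t\u a
\cite{KG}.

\begin{lemma}\label{l:cg}
Let $|N|\le\sqrt n$ and $\theta^2=(|N|+1)/n$. Then
$$
L_c|N\rangle=\pm\sqrt{q_c}\,|N^c\rangle+O(\theta^2)\quad(c\ne a),\qquad
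L_a|N\rangle=\pm\sqrt{q_a}\,|N\rangle+O(\theta^3).
$$
\end{lemma}

\begin{proof}
We use the Clebsch--Gordan formula for $W_\la\otimes\C^d$ \cite[Chap.~18]{VK}
(see also the appendix of \cite{GBO}). Let $\la^{(b)}$ be the diagram occupied by
the letters $\le b$. The vector $L_c|N\rangle$ is a sum over sequences
$(i_a,\ldots,i_d)$ with $i_b\le b$ and $i_d=c$. Such a sequence contributes the
basis vector, if it exists, obtained by adding a cell to the row $i_b$ of
$\la^{(b)}$ for each $b\ge a$. Its coefficient is
$\pm S^{(a)}_{i_a}\prod_{b>a}R^{(b)}_{i_b,i_{b-1}}$, where
$$
\bigl(S^{(b)}_i\bigr)^2=\left|\frac{\prod_{k}(l'_k-l_i-1)}
{\prod_{k\ne i}(l_k-l_i)}\right|,\qquad
\bigl(R^{(b)}_{ij}\bigr)^2=\left|\prod_{k\ne j}\frac{l'_k-l_i-1}{l'_k-l'_j-1}
\prod_{k\ne i}\frac{l_k-l'_j}{l_k-l_i}\right|,
$$
with $l_k=\la^{(b)}_k-k$ for $k\le b$ and $l'_k=\la^{(b-1)}_k-k$ for $k<b$.

Here $l_k-l'_k=N_{kb}$, and both $l_k$ and $l'_k$ equal $m_k+O(|N|+1)$. The
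differences $m_k-m_i$ with $k\ne i$ are of order $n$. Hence, for $i,j<b$ and up
to factors $1+O(\theta^2)$,
$$
\bigl(S^{(b)}_b\bigr)^2=\bigl(R^{(b)}_{jj}\bigr)^2=1,\qquad
\bigl(S^{(b)}_i\bigr)^2=\frac{N_{ib}+1}{m_i-m_b},\qquad
\bigl(R^{(b)}_{bj}\bigr)^2=\frac{N_{jb}}{m_j-m_b},
$$
while $R^{(b)}_{ij}=O(\theta^2)$ for $i\ne j$.

Put $i_{a-1}=a$, and say that a sequence turns at $b$ if $i_b\ne i_{b-1}$. A turn
contributes a factor $O(\theta)$ if $b=a$ or $i_b=b$, and $O(\theta^2)$
otherwise. For $c\ne a$, exactly one sequence has a single turn of the first kind
and no others; it turns at $\max(a,c)$. It gives
$\pm\sqrt{q_c}(1+O(\theta^2))|N^c\rangle$, and the other sequences give
$O(\theta^2)$. For $c=a$, the constant sequence gives a multiple of $|N\rangle$.
Any other sequence leaves the row $a$ and returns by a turn of the second kind,
so it gives $O(\theta^3)$. Finally, $q_c=O(\theta^2)$ for $c\ne a$, whence
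$\|L_a|N\rangle\|^2=1-\sum_{c\ne a}\|L_c|N\rangle\|^2=q_a+O(\theta^3)$.
\end{proof}

To prove (1), consider two operators in $\bigoplus_{u'}P_{u'}H_n$, where $u'$
runs over the tableaux with $n$ cells. The first is
$\varrho_n=\bigoplus P_{u'}|h_u\rangle\langle h_u|P_{u'}$. The second,
$\varrho'_n$, has in the block $u'$ the projection $|N(n)\rangle\langle N(n)|$
multiplied by the probability that the chain produces $u'$ and is still alive.
They coincide for $n=s$. The map $\varrho\mapsto\bigoplus_cL_c\varrho L_c^*$
sends $\varrho_n$ to $\varrho_{n+1}$ and does not increase the trace norm. By
Lemma~\ref{l:cg},
$$
\sum_c\bigl\|L_c|N\rangle\langle N|L_c^*-q_c|N^c\rangle\langle N^c|\bigr\|_1
\le C\theta^3.
$$
Averaging with the help of Lemma~\ref{l:chain}(a), which also bounds the
probability of killing, we obtain
$$
\|\varrho_{n+1}-\varrho'_{n+1}\|_1\le\|\varrho_n-\varrho'_n\|_1
+Cn^{-3/2}+Ce^{-c\sqrt n}.
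$$
Summing over $n\ge s$ and taking the traces of the blocks gives (1).

Let $\nu(E)=0$ and $v\in H_s$, where $s\ge s_0$. By Lemma~\ref{l:return},
$\mu_v=\sum_{u\in U_s}|(v,h_u)|^2\mu_{h_u}$, so (1) gives
$\mu_v(E)\le C\|v\|^2/\sqrt s$. Since the spaces $H_s$ increase, $P(E)=0$.
Conversely, let $P(E)=0$. Stop the chain at its first visit to $0$ after a time
$s'$. By Lemma~\ref{l:chain}(c), this represents $\nu_u$ as a combination, of
total weight at most $1$, of measures $\nu_{u'}$ with $u'$ having at least $s'$
cells. So $\nu_u(E)\le C/\sqrt{s'}$ for all large $s'$. This proves (2).

For (3), assume that $M\ll\nu$ is a Markov probability measure on $T$. For $a<b$,
let $\Sigma_{ab}(n)$ be the number of $k\le n$ with $\xi_k=b$ lying in the row
$a$ of $t$, minus the number of $k\le n$ with $\xi_k=a$ lying in the row $b$.
Under $\nu_u$ we have $N(n)=\Sigma(n)-\Sigma(s)$. By Lemma~\ref{l:chain}(c),
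$N(n)$ therefore coincides for $n\ge s$ with
$$
N^*(n)=\Sigma(n)-\Lambda,\qquad\Lambda=\liminf_{k\to\infty}\Sigma(k),
$$
where the lower limit is taken entrywise. Note that $\Sigma(n)$ depends only on
$[t]_n$, while $N^*(n)$ depends only on $\la(n),\la(n+1),\ldots$.

Let $\kappa_n(\la,\cdot)$ be the law of $N^*(n)$ under $M$ given $\la(n)=\la$. By
the Markov property,
$M(\Lambda=\Lambda_0\mid[t]_n)=\kappa_n(\la(n),\Sigma(n)-\Lambda_0)$. This tends
to $1$ almost everywhere on $\{\Lambda=\Lambda_0\}$, and $\Lambda$ takes
countably many values. Let $f_n(\la)$ be a most probable value of
$\kappa_n(\la,\cdot)$. Then $M$-almost surely
\be\label{det}
N^*(n)=f_n(\la(n))\quad\text{for all large }n.
\ee
But the arrays $1_{13}$ and $1_{12}+1_{23}$ give the same diagram (\ref{la}). By
Lemma~\ref{l:chain}(b), whenever the chain is at $0$ at a large time $n$, the
equality in (\ref{det}) fails at time $2n$ with conditional probability at least
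$c$. By Lemma~\ref{l:chain}(c) and L\'evy's law, (\ref{det}) has $\nu$-measure
zero. This contradiction proves Theorem~\ref{th:type}.
\end{proof}

\section{The Gelfand--Tsetlin algebra in the tensor model}
\label{sec:tensor}

In this section and the next one, we assume that the blocks are {\it regularly
distributed}, that is,
\be\label{reg}
m_a(n)=p_an+O(n^{1/2+\eta})\qquad\text{for all }a\text{ and all }\eta>0.
\ee
We also assume that for some $p>0$ the set $I=\{a:p_a=p\}$ has at least four
elements, and we number the letters so that $1,2,3,4\in I$.

Let $\HH\supset H$ be the $l^2$ space over all sequences that differ from $\xi$
in finitely many places. We call these places {\it defects}. Then
$\HH=\bigoplus\HH_r$, where $\HH_r$ is spanned by the sequences with $r$ defects.
For a family of operators $A$ depending on $n$, and possibly on other parameters,
we write $A=\OO(\theta)$ if there is a number $K$ such that
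$$
A\HH_r\subset\bigoplus_{|r'-r|\le K}\HH_{r'},\qquad
\|A|_{\HH_r}\|\le C_\eta n^\eta(1+r)^K\theta
$$
for all $r$ and all $\eta>0$, uniformly in the parameters. Such estimates can be
added, multiplied, and passed to adjoints. They imply
$\|A\xi\|\le C_\eta n^\eta\theta$.

Let $E^k_{ab}$ be the matrix unit that changes the letter $b$ in the place $k$
into $a$. The operators $X_{ab}(n)=\sum_{k\le n}E^k_{ab}$ commute with $\sn$, and
$$
J_k=\sum_{a,b}E^k_{ab}X_{ba}(k-1).
$$

\begin{lemma}\label{l:sums}
{\rm(a)} If $|c_k|\le1$, then
$\sum_{k\in S}c_k\bigl(E^k_{ab}-(E^k_{ab}\xi,\xi)\bigr)=\OO(|S|^{1/2})$. For
$a=b$ this sum is $\OO(1)$.

{\rm(b)} If $S_1,\ldots,S_M$ are disjoint sets of $\ell$ places, $a\ne b$, and
$c\ne e$, then
$$
\sum_j\ \sum_{k,k'\in S_j,\ k\ne k'}E^k_{ab}E^{k'}_{ce}=\OO(\ell\sqrt M).
$$
\end{lemma}

\begin{proof}
For $a=b$, the operator in (a) is diagonal, with norm at most $r$ on $\HH_r$. In
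the other cases, we bound each block $\HH_r\to\HH_{r'}$ by the geometric mean of
its largest absolute column and row sums. In (a), these sums are at most $|S|$
and $r+1$, in some order, if $|r'-r|=1$; both are at most $r$ if $r'=r$. In (b),
they are at most $M\ell^2$ and $(r+2)^2$, in some order, if $|r'-r|=2$. If
$|r'-r|\le1$, then one of $k,k'$ is a defect of the initial sequence and one is a
defect of the final sequence. So both sums are at most $2(r+1)\ell$.
\end{proof}

For distinct $a,b\in I$, put $x_{ab}(n)=X_{ab}(n)/\sqrt n$. By
Lemma~\ref{l:sums}, for $n/2\le n'\le n$ we have
\be\label{x}
x_{ab}(n)=\OO(1),\quad x_{ab}(n)-x_{ab}(n')=\OO\bigl(\sqrt{1-n'/n}\bigr),\quad
[x_{ab}(n),x_{ce}(n')]=\OO(n^{-1/2}).
\ee
The last estimate follows from
$[X_{ab}(n),X_{ce}(n')]=\delta_{bc}X_{ae}(n')-\delta_{ae}X_{cb}(n')$, since
$X_{aa}(n')-X_{bb}(n')=\OO(n^{1/2})$ by (\ref{reg}). Thus every polynomial
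identity in commuting variables holds for these operators up to $\OO(n^{-1/2})$.
Such asymptotic commutativity is familiar from the quantum central limit theorem
(see \cite{GW,Ku}).

Consider polynomials in commuting variables $z_{ab}$, where $a\ne b$ lie in $I$,
with the conjugation $\bar z_{ab}=z_{ba}$. By (\ref{x}), the order of factors in
$f(x(n))$ is immaterial in the following definition.

\begin{definition}
{\rm A polynomial $f$ is {\it recoverable} if there are $\delta>0$ and elements
$G(n)\in\gz_n$ such that $f(x(n))-G(n)=\OO(n^{-\delta})$.}
\end{definition}

Recoverable polynomials form an algebra. We always take $\delta\le1/2$.

\begin{lemma}\label{l:gamma}
If $f$ and $g$ are recoverable, then so is
$\Gamma(f,g)=\sum_{a\ne b}\dfrac{\partial f}{\partial z_{ab}}
\dfrac{\partial g}{\partial z_{ba}}$.
\end{lemma}

\begin{proof}
We compute a quadratic covariation. Let $G^f$ and $G^g$ approximate $f$ and $g$
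with exponent $\delta$. Put $\kappa=\delta/2$, $\ell=[n^{1-2\kappa}]$, and
$M=[n^\kappa]$. For $j=1,\ldots,M$, let $S_j=(n-j\ell,\,n-j\ell+\ell]$, and let
$\Delta_j$ denote the increment over $S_j$. By Lemma~\ref{l:sums}(a),
$$
w^j_{ab}:=\sqrt{n/\ell}\,\Delta_jx_{ab}
=\ell^{-1/2}\sum_{k\in S_j}E^k_{ab}+\OO(n^{-\kappa})=\OO(1).
$$
Taylor's formula and (\ref{x}) give
$$
\sqrt{n/\ell}\,\Delta_jG^f
=\sum_{a\ne b}\frac{\partial f}{\partial z_{ab}}(x(n))\,w^j_{ab}
+\OO(n^{-\kappa/2}),
$$
and similarly for $g$. By Lemma~\ref{l:sums} and (\ref{reg}),
$$
\frac1M\sum_jw^j_{ab}w^j_{ce}
=\frac{\delta_{bc}}{M\ell}\sum_{n-M\ell<k\le n}E^k_{ae}+\OO(n^{-\kappa/2})
=p\,\delta_{bc}\delta_{ae}+\OO(n^{-\kappa/2}).
$$
The operators $w^j_{ab}$ commute with $x(n)$ up to $\OO(n^{\kappa-1/2})$. Hence
the element $\frac n{pM\ell}\sum_j\Delta_jG^f\Delta_jG^g$ of $\gz_n$ equals
$\Gamma(f,g)(x(n))+\OO(n^{-\kappa/2})$.
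\end{proof}

For distinct $a,b,c\in I$, put $Z_{abc}=z_{ab}z_{bc}z_{ca}$, and let
$$
y_1=\Im Z_{123},\qquad y_2=\Im Z_{124},\qquad y_3=\Im Z_{134}.
$$
The next lemma is in the spirit of the recovery of a matrix from its principal
minors up to diagonal similarity and transposition (see \cite{Lo}).

\begin{lemma}\label{l:rec}
All products $y_\al y_\beta$ are recoverable.
\end{lemma}

\begin{proof}
Let $n-n^{3/4}<k\le n$. Write $J_k/k=D+k^{-1/2}V$, where
$$
D=\sum_ap_aE^k_{aa},\qquad V=\sum_{a,b}E^k_{ab}v_{ab},\qquad
v_{ab}=k^{-1/2}\bigl(X_{ba}(k-1)-\delta_{ab}p_ak\bigr)=\OO(1).
$$
Let $\Pi_q$ be the spectral projections of $D$. For every polynomial $F$,
$$
F(J_k/k)=\sum_{j\ge0}k^{-j/2}\sum_{q_0,\ldots,q_j}F[q_0,\ldots,q_j]\,
\Pi_{q_0}V\Pi_{q_1}\cdots V\Pi_{q_j},
$$
where $F[\ldots]$ is the divided difference; it suffices to check this for
monomials. Given $r\in\{2,3\}$, choose $F$ so that $F(z)-(z-p)^r$ vanishes to
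order $r+1$ at $p$, and $F$ vanishes to order $r+1$ at the other densities. Then
the only nonzero divided difference with $j\le r$ is $F[p,\ldots,p]=1$ with
$j=r$. Therefore
$$
k^{r/2}F(J_k/k)=(\Pi_pV\Pi_p)^r+\OO(n^{-1/2})
=\sum_{b,c\in I}E^k_{bc}\bigl(({\bf x}+\beta(k))^r\bigr)_{bc}+\OO(n^{-1/8}).
$$
Here $\bf x$ is the $I\times I$ matrix with zero diagonal and entries
${\bf x}_{bc}=x_{cb}(n)$, and $\beta(k)$ is the diagonal matrix of the numbers
$(m_b(k)-pk)/\sqrt k=\OO(1)$.

Fix $a\in I$ and average over those $k$ in our interval for which $\xi_k=a$. By
(\ref{reg}), their number is asymptotic to $pn^{3/4}$. Expanding in monomials in
$x(n)$ and using Lemma~\ref{l:sums}(a), we may replace $E^k_{bc}$ by
$\delta_{ab}\delta_{ac}$. So the average of $(({\bf x}+\beta(k))^r)_{aa}$ lies
within $\OO(n^{-1/8})$ of $\gz_n$.

For $r=2$, this shows that $Q_a=\sum_bz_{ab}z_{ba}$ is recoverable. By
Lemma~\ref{l:gamma}, so is $z_{ab}z_{ba}=\frac12\Gamma(Q_a,Q_b)$. For $r=3$, the
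average is $\sum_{b,c}Z_{abc}$ plus a combination of $1$ and the $z_{ab}z_{ba}$
with scalar coefficients $\OO(1)$. Hence $\sum_{b,c}Z_{abc}$ is recoverable.

The operator $\Gamma(z_{ab}z_{ba},\cdot)$ multiplies a monomial by its total
degree in $z_{ab},z_{ba}$. Applying it for the pairs $a,b$ and $a,c$ to the last
sum, we see that $Z_{abc}+Z_{acb}=2\Re Z_{abc}$ is recoverable. So is
$(\Im Z_{abc})^2=|Z_{abc}|^2-(\Re Z_{abc})^2$. Finally, for distinct $a,b,c,e$,
$$
2z_{ab}z_{ba}\,\Gamma(\Re Z_{abc},\Re Z_{abe})
=\Re Z_{abc}\Re Z_{abe}+\Im Z_{abc}\Im Z_{abe}.
$$
It remains to note that any two of the triangles $123$, $124$, $134$ have a
common edge.
\end{proof}

\section{Induced representations with multiple spectrum}
\label{sec:mult}

In this section, we prove the main result. The Gelfand--Tsetlin algebra
determines the vector $(y_1,y_2,y_3)$ up to sign, and the proof consists in
following this sign to infinity.

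\begin{theorem}\label{th:mult}
Assume that the blocks satisfy {\rm(\ref{reg})} and that at least four of them
have the same positive density. Then the spectrum of the irreducible
representation $\pi_\xi$ with respect to the Gelfand--Tsetlin algebra is not
simple.
\end{theorem}

\begin{proof}
Put $Y_\al(n)=(Z-Z^*)/2i$, where $Z=x_{1b}(n)x_{bc}(n)x_{c1}(n)$ and $1bc$ is the
triangle defining $y_\al$. The operator $Y_\al(n)$ is self-adjoint, commutes with
$\gz_n$, preserves $H$, and has purely imaginary matrix entries. By
Lemma~\ref{l:rec}, there are elements $G_{\al\beta}(n)\in\gz_n$ with
\be\label{G}
Y_\al(n)Y_\beta(n)-G_{\al\beta}(n)=\OO(n^{-\delta}).
\ee
Taking real parts, we may regard them as real functions on $T$. Since
$Y_\al^2\ge0$ commutes with $G_{\al\al}$, the negative part of $G_{\al\al}$ has
norm at most $\|(G_{\al\al}-Y_\al^2)\xi\|$ in $L^2(\mu_\xi)$. Adding
$n^{-\delta/2}$ to $G_{\al\al}$ and halving $\delta$, we may thus assume that
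\be\label{neg}
\mu_\xi\{G_{\al\al}(n)<0\}\le Cn^{-\delta}.
\ee

\begin{lemma}\label{l:small}
Let $g=\sum_\al G_{\al\al}(n)$. Then for $0<\eps<1$,
$$
\mu_\xi\{|g|\le\eps\}\le C\eps^{7/5}+C\eps^{-C}n^{-\delta}.
$$
\end{lemma}

\begin{proof}
We use the approximation of spin operators by bosons, which goes back to
\cite{HP}. Let $z_{ab}=\bar z_{ba}$, $1\le a<b\le4$, be independent complex
Gaussian variables with ${\mathbb E}|z_{ab}|^2=p$. The corresponding $L^2$ space
has an orthonormal basis of complex Hermite polynomials $|{\bf k}\rangle$, where
${\bf k}=(k_{ab})_{a\ne b}$, in which
$$
z_{ab}|{\bf k}\rangle=\sqrt{p(k_{ab}+1)}\,|{\bf k}+1_{ab}\rangle
+\sqrt{pk_{ba}}\,|{\bf k}-1_{ba}\rangle.
$$
We grade this space by $r=\sum k_{ab}$ and use the symbol $\OO$ accordingly. The
grading operator $\mathcal L$ is the Ornstein--Uhlenbeck operator.

Let $U|{\bf k}\rangle\in\HH_r$ be the normalized sum of all sequences obtained
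from $\xi$ by replacing, within the first $n$ places, $k_{ab}$ letters $b$ by $a$
for all $a\ne b$; it is zero if there are no such sequences. Then $\|U\|=1$ and
$U1=\xi$. Split $X_{ab}(n)$ according to the letter $\xi_k$, and let
$r\le\sqrt n$. The places with $\xi_k=b$ and those with $\xi_k=a$ send
$U|{\bf k}\rangle$, respectively, to
$$
\Bigl((k_{ab}+1)\bigl(m_b-\sum_ck_{cb}\bigr)\Bigr)^{1/2}U|{\bf k}+1_{ab}\rangle,
\qquad
\Bigl(k_{ba}\bigl(m_a+1-\sum_ck_{ca}\bigr)\Bigr)^{1/2}U|{\bf k}-1_{ba}\rangle.
$$
The other places contribute an operator of norm at most $r$. By (\ref{reg}),
$x_{ab}(n)U-Uz_{ab}=\OO(n^{-1/2})$; for $r>\sqrt n$ this bound is trivial, since
both terms are $\OO(1)$. Hence $gU-Uf=\OO(n^{-\delta})$, where
$f=y_1^2+y_2^2+y_3^2$.

Let $h=1/(f+\eps)$. Each derivative of $h$ is bounded by a power of $1/\eps$
times a polynomial. So for fixed $K$ we have
$\|(1+\mathcal L)^Kh\|\le C\eps^{-C}$, and
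$$
\xi=U(\eps+f)h=(\eps+g)Uh+\zeta,\qquad\|\zeta\|\le C\eps^{-C}n^{-\delta/2}.
$$
Applying the spectral projection of $g$ for the interval $[-\eps,\eps]$, we get
$\mu_\xi\{|g|\le\eps\}^{1/2}\le2\eps\|h\|+\|\zeta\|$. Further,
$$
\eps^2\|h\|^2\le\eps^{7/5}\,{\mathbb E}f^{-7/5}
\le\eps^{7/5}\,{\mathbb E}|y_1y_2y_3|^{-14/15}.
$$
Given $z_{12},z_{13},z_{14}$, the $y_\al$ are independent centered normal
variables with standard deviations proportional to $|z_{12}z_{13}|$,
$|z_{12}z_{14}|$, $|z_{13}z_{14}|$. Since $14/15<1$, the last expectation equals
$C({\mathbb E}|z_{12}|^{-28/15})^3$, which is finite because $28/15<2$.
\end{proof}

Put $n_k=k^L$. We choose the integer $L$ so large that $L\delta\ge200$ and the
second term in Lemma~\ref{l:small} is $O(k^{-2})$ for $n=n_k$ and
$\eps=3k^{-4/5}$. At times $n_k$ and $n_{k+1}$, the errors in (\ref{G}) and the
commutators in (\ref{x}) are then $\OO(k^{-200})$. Below $k$ is large, and
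bounded functions on $T$ are identified with operators from $\A$.

Let $\rho_{k,\al}=G_{\al\al}(n_k)^{1/2}$, and let $\al_k=\al_k(t)$ be the least
index maximizing $G_{\al\al}(n_k)$. Denote by $B_k$ the event that, at time
$n_k$,
$$
G_{\al\al}\ge0\quad\text{and}\quad
|G_{\al\beta}^2-G_{\al\al}G_{\beta\beta}|\le k^{-10}
\quad\text{for all }\al,\beta,\qquad\rho_{k,\al_k}\ge k^{-2/5}.
$$
By (\ref{G}), $G_{\al\beta}^2-G_{\al\al}G_{\beta\beta}=\OO(k^{-200})$. So
Chebyshev's inequality, (\ref{neg}), and Lemma~\ref{l:small} give
$\mu_\xi(T\setminus B_k)\le Ck^{-28/25}$. Let
$$
B'_k=B_k\cap B_{k+1}\cap\{|\rho_{k+1,\al_k}-\rho_{k,\al_k}|\le k^{-9/20}\},
\qquad
\sigma_k=\sum_\al\frac{1_{B_k\cap\{\al_k=\al\}}}{\rho_{k,\al}}\,Y_\al(n_k)\xi.
$$

\begin{lemma}\label{l:step}
We have $\sum_k\mu_\xi(T\setminus B'_k)<\infty$. There are functions
$\epsilon_k=\pm1$ of $[t]_{n_{k+1}}$ such that
$\|1_{B'_k}(\sigma_{k+1}-\epsilon_k\sigma_k)\|\le Ck^{-4}$.
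\end{lemma}

\begin{proof}
Fix $\al$. Write $Y,G,\rho$ for $Y_\al,G_{\al\al},G_{\al\al}^{1/2}$ at time
$n_k$, and $Y',G',\rho'$ for the same objects at time $n_{k+1}$. By (\ref{x}),
$Y'-Y=\OO(k^{-1/2})$. Let $s=101$, and define polynomials $\Phi,\Psi$,
homogeneous of degree $(s-1)/2$, by
$$
(y'\pm y)^s=\Phi(y^2,y'^2)\,y'\pm\Psi(y^2,y'^2)\,y.
$$
Substituting operators, and writing $\Phi=\Phi(G,G')$ and $\Psi=\Psi(G,G')$, we
obtain
\begin{gather}
\Phi Y'-\Psi Y=\OO(k^{-s/2}),\label{odd}\\
(G'-G)^s=\Phi\,Y'(Y'-Y)^s+\Psi\,Y(Y'-Y)^s+\OO(k^{-200}).\label{even}
\end{gather}
We apply these relations to $\xi$ and then multiply on the left by functions on
$T$. Thus we never have to commute $Y$ with a nonpolynomial function of $G'$.

On the set $E=B_k\cap B_{k+1}\cap\{\al_k=\al\}$, we have
$|\Phi|,|\Psi|\le C(\rho+\rho')^{s-1}$ and $\rho\ge k^{-2/5}$. Multiplying
(\ref{even}) by $1_E(\rho+\rho')^{-s}$ gives
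$\|1_E(\rho'-\rho)^s\xi\|\le Ck^{-50}$. By Chebyshev's inequality,
$\mu_\xi(E\setminus B'_k)\le Ck^{-9}$, which proves the first claim.

On $E'=E\cap B'_k$ we have $\rho'\ge k^{-2/5}/2$. The vectors
$\sigma=1_{E'}\rho^{-1}Y\xi$ and $\sigma'=1_{E'}\rho'^{-1}Y'\xi$ have norm at
most $Ck^{1/2}$. Since $\Phi\rho'\pm\Psi\rho=(\rho'\pm\rho)^s$,
$$
2\cdot1_{E'}(\Phi Y'-\Psi Y)\xi
=(\rho'+\rho)^s(\sigma'-\sigma)+(\rho'-\rho)^s(\sigma'+\sigma).
$$
Divide by $(\rho'+\rho)^s$, and use (\ref{odd}) together with the bound
$|\rho'-\rho|/(\rho'+\rho)\le k^{-1/20}$ on $E'$. We get
$$
\|\sigma'-\sigma\|\le C_\eta k^{\eta-s/10}+Ck^{1/2-s/20}\le Ck^{-4}.
$$

It remains to pass from $\al$ to $\beta=\al_{k+1}$. At time $n_{k+1}$, (\ref{G})
gives $G_{\beta\beta}Y_\al-G_{\al\beta}Y_\beta=\OO(k^{-200})$. So on
$E'\cap\{\al_{k+1}=\beta\}$, the vector $\sigma'$ differs from
$\gamma\sigma_{k+1}$ by at most $Ck^{-100}$ in norm, where
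$\gamma=G_{\al\beta}/(\rho_{k+1,\al}\,\rho_{k+1,\beta})$. By the definition of
$B_{k+1}$, we have $|\gamma^2-1|\le Ck^{-8}$ on this set. Take there
$\epsilon_k=\operatorname{sign}\gamma$, and sum over $\al,\beta$. Outside $B'_k$
put $\epsilon_k=1$.
\end{proof}

Choose $k_0$ so large that $\Omega=\bigcap_{j\ge k_0}B'_j$ has positive measure
$\mu_\xi$. For $k>k_0$, put
$$
\Omega_k=\bigcap_{k_0\le j<k}B'_j,\qquad
v_k=1_{\Omega_k}\epsilon_{k_0}\cdots\epsilon_{k-1}\sigma_k\in H.
$$
Then $v_k=\sum_\al\varphi_\al Y_\al(n_k)\xi$, where the $\varphi_\al$ are real
functions of $[t]_{n_k}$. They have disjoint supports and are bounded by
$k^{2/5}$, and $\sum\varphi_\al^2G_{\al\al}(n_k)=1_{\Omega_k}$. For every event
$E$ determined by $[t]_{n_k}$, it follows that
\be\label{vk}
\|P(E)v_k\|^2=\mu_\xi(E\cap\Omega_k)+O(k^{-4}),\qquad(P(E)v_k,\xi)=0.
\ee
The first relation is a consequence of (\ref{G}). The second holds because
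$P(E)\varphi_\al Y_\al(n_k)$ is self-adjoint with purely imaginary entries, so
that its diagonal vanishes.

Let $b_k=1_{\Omega_k\setminus\Omega_{k+1}}v_k$. By Lemma~\ref{l:step},
$\|v_{k+1}-v_k+b_k\|\le Ck^{-4}$. The vectors $b_k$ are pairwise orthogonal, and
by (\ref{vk}),
$$
\|b_k\|^2=\|v_k\|^2-\|v_k-b_k\|^2
=\mu_\xi(\Omega_k\setminus\Omega_{k+1})+O(k^{-4}).
$$
Hence $\sum b_k$ converges, and $v_k$ tends to a vector $v\in H$. By (\ref{vk}),
the vector $v$ is orthogonal to $\A\xi$, and $\mu_v$ is the restriction of
$\mu_\xi$ to $\Omega$.

If the spectrum were simple, $v$ and $\xi$ would be scalar functions on $T$ with
$v\bar\xi=0$ and $|v|=1_\Omega|\xi|$ almost everywhere. This contradicts
$\mu_\xi(\Omega)>0$ and completes the proof of Theorem~\ref{th:mult}.
\end{proof}

\smallskip\noindent{\bf Example 1.}
Condition (\ref{reg}) holds for every periodic sequence. By the law of the
iterated logarithm, it also holds for almost every sequence of independent
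letters with probabilities $p_1,\ldots,p_d>0$. In both cases, the spectrum is
simple if no three of the $p_a$ coincide, and it is not simple if four of them
coincide. For the sequence with period $111223$, the spectrum is simple and the
spectral type is given by (\ref{chain}), but the representation is not Markov.

\smallskip\noindent{\bf Example 2.}
Consider the partition of $\N$ into residue classes modulo $d$. For $d=2$, this
is Example~3 of \cite{VT}, and the representation is Markov. For $d\ge4$, its
spectrum is not simple. For $d=3$, there is only one triangle, and the Gaussian
probability of the event $y_1^2\le\eps$ is at least of order $\eps^{1/2}$. So the
estimate of Lemma~\ref{l:small} is not available. We expect the spectrum to be
simple in this case, but have no proof.

\end{document}
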